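\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\cS}{{\mathcal S}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\sH}{{\mathscr H}}
\newcommand{\sG}{{\mathscr G}}
\newcommand{\sR}{{\mathscr R}}
\newcommand{\sT}{{\mathscr T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}

\begin{document}

\title{Quadratic equations for semisimple groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Popov found a canonical presentation of the coordinate algebra of a semisimple group over an algebraically closed field, provided that its monoid of dominant weights is free. We extend the presentation to all split reductive groups over commutative rings and determine the least possible degree of the relations. With Popov's generators, quadrics suffice exactly for the products of groups whose fundamental groups have order at most $2$, and cubics suffice for all simple groups. Once the right translates of the generators are adjoined, quadrics always suffice: every semisimple group scheme over a commutative ring, split or not, is canonically an intersection of quadrics in a product of Tits algebras.
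\end{abstract}

\maketitle

\section{Introduction}

An affine algebraic group has many closed embeddings in affine spaces. One would like to single out one of them, together with its equations, using only the group law. This problem was studied by V.\,L.\,Popov \cite{Po15}, who reduced it to reductive groups and solved it for a class of semisimple groups. Here we solve it for all semisimple groups.

Let $G$ be a connected reductive group, for the moment over an algebraically closed field $k$. Let $B^\pm=TU^\pm$ be opposite Borel subgroups, $X$ the character group of $T$, and $X_+$ the monoid of dominant weights. The algebras $\cS^\pm$ of right $U^\pm$-invariant functions on $G$ are graded, $\cS^\pm=\bigoplus_{\lambda\in X_+}\cS^\pm_\lambda$. Flath and Towber \cite{FT92} made two conjectures about the multiplication map
\[
\mu\colon \cS^+\otimes_k\cS^-\to k[G]:
\]
\begin{enumerate}
\item[(S)] $\mu$ is onto;
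\item[(K)] the $G$-invariant elements of $\ker\mu$ generate this ideal.
\end{enumerate}
Popov proved both. He showed that $\ker\mu$ is generated by certain elements $s_\lambda-1$, the \emph{${\rm SL}_2$-type relations}, where $\lambda$ runs over generators of $X_+$. If $G$ is semisimple, then $X_+$ has a least generating set, its Hilbert basis $\sH$, and the spaces $\cS^\pm_\lambda$ with $\lambda\in\sH$ are canonical generators of $k[G]$. If moreover $X_+$ is \emph{free}, then $\cS^\pm$ is defined by quadratic \emph{Pl\"ucker-type relations}, by theorems of Kostant and of Kempf and Ramanathan \cite{KR87}. This gives the canonical quadratic presentation of \cite{Po15}. For the other groups, \cite{Po15} reduces the question to presenting the invariants of a finite central subgroup and leaves it there.

The first group not covered, ${\rm PGL}_3$, shows what is at stake. Its Hilbert basis consists of $3\varpi_1$, $3\varpi_2$, $\varpi_1+\varpi_2$, and the identity
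\[
3\varpi_1+3\varpi_2=3(\varpi_1+\varpi_2)
\]
produces cubic relations. For ${\rm PGL}_n$, the algebras $\cS^\pm$ require relations of degree at least $n$ (see Section \ref{example}). We shall therefore present $k[G]$ without first presenting $\cS^\pm$. It turns out that only the relations among the weights in the \emph{group} $X$ matter, and these can be generated by much shorter ones than the relations in the monoid $X_+$.

From now on $k$ is any commutative ring. In Theorem \ref{SK} we prove (S) and (K) for split reductive groups over $k$. We show that the $s_\lambda-1$, $\lambda\in\Lambda$, generate $\ker\mu$ if and only if $\Lambda$ generates the group $X$. So $\dim T$ of them suffice, and this number is optimal. For ${\rm PGL}_n$ it is $n-1$, while $|\sH|$ grows faster than any power of $n$.

In Theorem \ref{pres} we present $k[G]$ on the generators $\cS^\pm_\lambda$, $\lambda\in\Lambda$, for every finite set $\Lambda\subset X_+$ generating $X$. We also give a formula for the least $d$ such that relations of degree $\leqslant d$ suffice. Call this number $\delta(\Lambda)$. For semisimple $G$ with $m$ simple factors, Theorem \ref{deg} says the following about Popov's generators:
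\begin{enumerate}[\rm(a)]
\item $\delta(\sH)=2$ if and only if $G$ is a direct product of groups whose fundamental groups have order at most $2$;
\item $\delta(\sH)\leqslant\max\{3,\lceil m/2\rceil+1\}$, and this bound is attained for every $m$.
\end{enumerate}
In particular, $\delta(\sH)=3$ for ${\rm PGL}_n$, $n\geqslant3$. The same theorem gives another canonical set $\sG$ of weights, for which $\delta(\sG)=2$ always.

Thus the quadratic presentation of \cite{Po15} does not extend literally to all semisimple groups. It does extend after one natural change. The spaces $\cS^\pm_\lambda$, $\lambda\in\sH$, are spanned by the first and last columns of the matrices of $G$ in the Weyl modules $V_\lambda$, $\lambda\in\sH$. Take all the columns instead. The embedding
\[
G\hookrightarrow\prod_{\lambda\in\sH}{\rm End}(V_\lambda)
\]
does not involve Borel subgroups and, after twisting, makes sense for nonsplit groups. Our main result, Theorem \ref{quad}, states that \emph{for every semisimple group scheme over every commutative ring, the ideal of this embedding is generated in degree at most $2$}. For reductive groups a finite presentation that is canonical in this sense need not exist (Remark \ref{torus}), and nonsplit groups with a central torus are not treated here.

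Besides \cite{Po15}, the following earlier work is close to ours. In characteristic $0$, the realization of a simply connected group as the orbit of a sum of highest and lowest weight vectors occurs in \cite{KP83}, and quadratic equations for certain symmetric varieties are obtained in \cite{CLM09}. Lemma \ref{loc} below is a dual form of a known description of the tensor product of a highest and a lowest weight module; see \cite{PRV67} and, over $\Z$, \cite[Chaps.\,23, 25]{Lu93}. We include a short direct proof. The monoid $X_+$ is a monoid of zero-sum sequences; for presentations of such monoids see \cite{Do18}. The necessity in (a) uses Carlitz's argument on class number two \cite{Ca60}. Lemma \ref{code} is modeled on Tutte's path theorem for matroids \cite{Tu58}. Lemma \ref{center} is a finite version of the recovery of the center of a group from its tensor products \cite{Mu04}.

\vskip 3mm
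\noindent{\it Notation and conventions.}
\vskip 1mm

The ring $k$ is nonzero and the group $G$ is nontrivial. Except in Theorem \ref{quad}, $G$ is split, so $G$, $B^\pm$, $T$ come from $\Z$. Formulas involving points are meant for points with values in any $k$-algebra. A product of submodules of an algebra is the linear span of the products of their elements.

We write $t^\chi$ for the value of $\chi\in X$ at $t\in T$, and extend $\chi$ to $B^\pm$ trivially on $U^\pm$. We put
\[
k[G]_\chi:=\{f\in k[G]\mid f(gt)=t^\chi f(g)\},\qquad
\cS^\pm_\chi:=\cS^\pm\cap k[G]_{\pm\chi}.
\]
Let $w_0$ be the longest element of the Weyl group and $\lambda^*:=-w_0\lambda$. Our $\cS^+_\lambda$ and $\cS^-_\lambda$ are $\cS^+(\lambda)$ and $\cS^-(\lambda^*)$ of \cite{Po15}. A weight is \emph{strictly dominant} if it is positive on all simple coroots. Fundamental weights $\varpi_i$ are numbered as in \cite{Bou}. In a simply laced root system all roots are called short.

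For a finite set $\Lambda$, the standard basis of $\Z^\Lambda$ is $(e_\lambda)$. For $c\in\Z^\Lambda$ we put $\|c\|:=\sum|c_\lambda|$ and write $c=c^+-c^-$, where $c^\pm\in\N^\Lambda$ have disjoint supports.

\section{Conjectures (S) and (K) over a ring}

We recall some standard facts \cite[II.2, II.4, II.8]{Ja03}. The module $\cS^\pm_\chi$ consists of the global sections of an invertible sheaf $\cL^\pm_\chi$ on $G/B^\pm$, which is ample if $\chi$ is strictly dominant. This module is free of finite rank, is obtained by base change from $\Z$, and vanishes unless $\chi\in X_+$. Also $\cS_0^\pm=k$.

For $\lambda\in X_+$, the function $utu'\mapsto t^\lambda$ on the big cell $U^-TU^+$ extends to a function $p_\lambda\in k[G]$. (Over $\Z$ it is regular on the big cell and on the generic fiber, hence everywhere by normality.) If $\rho$ is strictly dominant, then $p_\rho$ vanishes on the other Bruhat cells of every geometric fiber, so the big cell is the principal open set defined by $p_\rho$. The big cell is schematically dense, so $p_\rho$ is not a zero divisor.

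By flatness, $\cS^+_\lambda\otimes\cS^-_\nu$ is the module of semi-invariants of weight $(\lambda,-\nu)$ for the right action of $B^+\times B^-$ on $k[G\times G]$. Hence the formula
\[
s_\lambda(g,h):=p_\lambda(h^{-1}g)
\]
defines a $G$-invariant element of $\cS^+_\lambda\otimes\cS^-_\lambda$, and
\begin{equation}\label{smult}
\mu(s_\lambda)=1,\qquad s_\lambda s_\nu=s_{\lambda+\nu}.
\end{equation}
Over an algebraically closed field these are the elements $s_\lambda$ of \cite{Po15}.

\begin{theorem}\label{SK}\
\begin{enumerate}[\rm(i)]
\item The map $\mu$ is surjective.
\item Let $\Lambda\subseteq X_+$. The elements $s_\lambda-1$, $\lambda\in\Lambda$, generate the ideal $\ker\mu$ if and only if $\Lambda$ generates the group $X$.
\item The least number of generators of the ideal $\ker\mu$ is $\dim T$.
\end{enumerate}
\end{theorem}

We need two lemmas.

\begin{lemma}\label{loc}
Let $\lambda,\nu,\rho\in X_+$, with $\rho$ strictly dominant. Then $\mu$ is injective on $\cS^+_\lambda\otimes\cS^-_\nu$, and
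\[
k[G]_{\lambda-\nu}=\bigcup_{n\geqslant0}\cS^+_{\lambda+n\rho}\,\cS^-_{\nu+n\rho}.
\]
\end{lemma}

\begin{proof}
Let $O\subseteq G\times G$ be the principal open set defined by $s_\rho$. It consists of the pairs $(g,h)$ with $h^{-1}g\in U^-B^+$, so
\[
G\times B^+\times U^-\to O,\qquad (g,b,u)\mapsto(gb,gu),
\]
is an isomorphism. Let $W\subseteq k[O]$ be the module of semi-invariants of weight $(\lambda,-\nu)$. Restriction to the diagonal is an isomorphism $W\to k[G]_{\lambda-\nu}$: its inverse sends $f$ to the function $(gb,gu)\mapsto b^\lambda f(g)$. Since $s_\rho$ is not a zero divisor, $k[G\times G]$ embeds in $k[O]$, and
\[
W=\bigcup_{n\geqslant 0} s_\rho^{-n}\bigl(\cS^+_{\lambda+n\rho}\otimes\cS^-_{\nu+n\rho}\bigr).
\]
Both claims follow, because $\mu$ is restriction to the diagonal.
\end{proof}

Let $D$ be an abelian group generated by a submonoid $M$, and let $\pi\colon D\to X$ be a surjective homomorphism with $\pi(M)\subseteq X_+$. In the group algebra of $D$ over $k[G]$, with basis $(z^c)_{c\in D}$, consider the subalgebras
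\begin{equation}\label{A}
\cA:=\bigoplus_{c\in D}k[G]_{\pi(c)}z^c,\qquad
\widetilde\cS^\pm:=\bigoplus_{a\in M}\cS^\pm_{\pi(a)}z^{\pm a}.
\end{equation}
The algebra $\widetilde\cS^+\otimes\widetilde\cS^-$ is graded by $M\times M$. Let $s_a$ be the copy of $s_{\pi(a)}$ in bidegree $(a,a)$.

\begin{lemma}\label{graded}
The multiplication map $\widetilde\cS^+\otimes\widetilde\cS^-\to\cA$ is surjective. If $\Sigma\subseteq M$ generates the group $D$, then the kernel is generated by the $s_a-1$, $a\in\Sigma$.
\end{lemma}

\begin{proof}
No coroot vanishes on all of $\pi(M)$, so $\pi(M)$ contains a strictly dominant weight. Surjectivity now follows from Lemma \ref{loc}.

The ideal $J$ generated by the $s_a-1$, $a\in\Sigma$, lies in the kernel. For any $a\in M$ we can write $a+b=b'$, where $b$ and $b'$ are sums of elements of $\Sigma$. By \eqref{smult}, $s_a\equiv1\pmod J$.

The kernel is spanned by its elements of the form $\sum_iF_i$, where $F_i$ has bidegree $(c+b_i,b_i)$ and $c$ does not depend on $i$. Put $b=\sum b_i$. Modulo $J$, such an element equals $\sum_iF_is_{b-b_i}$. This is an element of the kernel of bidegree $(c+b,b)$, so it is zero by Lemma \ref{loc}.
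\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{SK}}]
Lemma \ref{graded} with $D=X$, $M=X_+$ gives (i) and the sufficiency in (ii).

Conversely, let the $s_\lambda-1$, $\lambda\in\Lambda$, generate $\ker\mu$. Then $\ker\mu$ is homogeneous for the $X/\Z\Lambda$-grading given by the weight of the first factor. If some $\nu\in X_+$ were not in $\Z\Lambda$, then $s_\nu-1\in\ker\mu$ would imply $1\in\ker\mu$. So $\Z\Lambda=X$.

The lattice $X$ has a basis contained in $X_+$: complete an indivisible strictly dominant weight to a basis, and add large multiples of it to the other basis vectors. So $\dim T$ generators suffice. For the lower bound we may assume that $k$ is an algebraically closed field. Then $\ker\mu$ has height $2\dim G/U^+-\dim G=\dim T$, and Krull's height theorem applies.
\end{proof}

\section{Presentation of $k[G]$}\label{secpres}

Let $\Lambda\subset X_+$ be a finite set generating the group $X$. Define
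\[
\pi\colon\Z^\Lambda\to X,\quad e_\lambda\mapsto\lambda,\qquad L:=\ker\pi,
\]
and let $L_N$ be the subgroup generated by all $\ell\in L$ with $\|\ell\|\leqslant N$. We use \eqref{A} with $D=\Z^\Lambda$ and $M=\N^\Lambda$. Consider the polynomial algebras
\[
\cF^\pm:={\rm Sym}\Bigl(\bigoplus_{\lambda\in\Lambda}\cS^\pm_\lambda\Bigr)=\bigoplus_{a\in\N^\Lambda}\cF^\pm_a,\qquad \cF:=\cF^+\otimes\cF^-,
\]
and the natural homomorphism $\phi\colon\cF\to k[G]$. Its kernel contains the following three families.
\begin{enumerate}[\rm(1)]
\item The set $\sR_1$ of \emph{Pl\"ucker-type relations} is the union of the kernels of the maps $\cF^\pm_{e_\lambda+e_\nu}\to\cS^\pm_{\lambda+\nu}$, where $\lambda,\nu\in\Lambda$.
\item The set of \emph{${\rm SL}_2$-type relations} is $\sR_2:=\{s_\lambda-1\mid\lambda\in\Lambda\}$.
\item For $c\in\Z^\Lambda$ put $\cF[c]:=\cF^+_{c^+}\otimes\cF^-_{c^-}$; its elements have degree $\|c\|$. For $c-c'\in L$, the elements of
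\[
\sT(c,c'):=\ker\phi\cap(\cF[c]+\cF[c'])
\]
will be called \emph{toric-type relations}.
\end{enumerate}
Let $\delta(\Lambda)$ be the least $d$ such that $\ker\phi$ is generated by polynomials of degree $\leqslant d$.

\begin{theorem}\label{pres}\
\begin{enumerate}[\rm(i)]
\item The map $\phi$ is surjective. If the differences $c_i-c_i'$ generate the group $L$, then $\ker\phi$ is generated by $\sR_1$, $\sR_2$, and the $\sT(c_i,c_i')$.
\item $\delta(\Lambda)=\min\{d\geqslant2\mid L_{2d}=L\}$. In particular, $\delta(\Lambda)$ does not depend on $k$.
\end{enumerate}
\end{theorem}

We use the following theorem of Kempf and Ramanathan \cite{KR87}, which holds for any finite family of dominant weights (see also \cite[Thm.\,3.5.3]{BK05}):
\begin{equation}\label{KR}
\text{$\cF^\pm\to\widetilde\cS^\pm$ is surjective, with kernel generated by $\sR_1\cap\cF^\pm$.}
\end{equation}
It is proved there over algebraically closed fields, and extends to $k$ as follows. Over $\Z$, each map $\cF^\pm_a\to\cS^\pm_{\pi(a)}$ is a map of free modules of finite rank that is surjective modulo every prime. So it is split surjective, and its kernel $J_a$ commutes with base change. The multiplication map $\bigoplus_{\|b\|=2}J_b\otimes\cF^\pm_{a-b}\to J_a$ is then surjective modulo every prime, hence surjective. Now tensor with $k$.

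\begin{lemma}\label{common}
For every $\chi\in X$ there is a submodule $N_\chi\subseteq k[G]_\chi$ such that $1\in N_\chi\, k[G]_{-\chi}$, and $N_\chi\subseteq\cS^+_\lambda\cS^-_\nu$ for all $\lambda,\nu\in X_+$ with $\lambda-\nu=\chi$.
\end{lemma}

\begin{proof}
Replacing $G$ by a central covering does not change the modules in the statement. So we may assume that $G$ is the product of a torus and a simply connected group, and thus that $X$ contains the fundamental weights. Put
\[
\lambda_0:=\sum_i\max\{0,\langle\chi,\alpha_i^\vee\rangle\}\varpi_i,\qquad \nu_0:=\lambda_0-\chi,\qquad N_\chi:=\cS^+_{\lambda_0}\cS^-_{\nu_0}.
\]
The weights $\lambda_0$, $\nu_0$, and $\eta:=\lambda-\lambda_0=\nu-\nu_0$ are dominant. Multiplying $N_\chi$ by $\mu(s_\eta)=1$ gives the required inclusion. Finally, $1=\mu(s_{\lambda_0})\mu(s_{\nu_0})\in N_\chi\,\cS^+_{\nu_0}\cS^-_{\lambda_0}$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{pres}}]\

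1. The map $\phi$ is the composition of the natural map $\widetilde\phi\colon\cF\to\cA$ and the map $\cA\to k[G]$, $fz^c\mapsto f$. By \eqref{KR} and Lemma \ref{graded}, $\widetilde\phi$ is surjective with kernel generated by $\sR_1\cup\sR_2$. The second map is surjective with kernel generated by the $z^\ell-1$, $\ell\in L$, and it suffices to let $\ell$ run over generators of $L$.

So for (i) it remains to show that $z^{c-c'}-1$ lies in the ideal generated by $\widetilde\phi(\sT(c,c'))$. Put $\chi=\pi(c)=\pi(c')$, and write $1=\sum f_ih_i$ with $f_i\in N_\chi$ and $h_i\in k[G]_{-\chi}$. By \eqref{KR} and Lemma \ref{common}, $f_iz^c\in\widetilde\phi(\cF[c])$ and $f_iz^{c'}\in\widetilde\phi(\cF[c'])$. Hence $f_i(z^c-z^{c'})\in\widetilde\phi(\sT(c,c'))$. Multiply by $h_iz^{-c'}\in\cA$ and sum over $i$.

2. A vector of norm $\leqslant 2d$ is a difference of two vectors of norm $\leqslant d$. By (i), if $d\geqslant2$ and $L_{2d}=L$, then $\delta(\Lambda)\leqslant d$.

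3. Conversely, let $\ker\phi$ be generated in degree $\leqslant d$. Grade $\cF$ by $\Z^\Lambda$, with $\cS^\pm_\lambda$ in multidegree $\pm e_\lambda$. The map $\phi$ respects the induced $X$-grading, so we may take the generators to be $X$-homogeneous. Any two multidegrees occurring in one generator have norm $\leqslant d$ and the same image in $X$, so they are congruent modulo $L_{2d}$. Therefore $\ker\phi$ is homogeneous for the grading by $\Z^\Lambda/L_{2d}$.

Given $\ell\in L$, choose $F\in\cF$ of multidegree $\ell$ with $\widetilde\phi(F)=z^\ell$. Then $F-1\in\ker\phi$ and $1\notin\ker\phi$, so $\ell\in L_{2d}$.

Finally, $d\geqslant2$. Otherwise a geometric fiber of $G$ would be a $T$-stable affine subspace of a $T$-module. By complete reducibility it would contain a fixed point, whereas $T$ acts freely on $G$.
\end{proof}

\begin{corollary}\label{basis}
If $\Lambda\subset X_+$ is a basis of $X$, then $k[G]=\cF/(\sR_1,\sR_2)$. Thus every split reductive group is defined by Pl\"ucker-type and ${\rm SL}_2$-type relations alone.
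\end{corollary}

\section{Degrees of the canonical relations}\label{secdeg}

Let $G$ be semisimple with $m$ simple factors. Let $P=P_1\oplus\dots\oplus P_m$ and $Q=Q_1\oplus\dots\oplus Q_m$ be the weight and root lattices, so that $Q\subseteq X\subseteq P$. The order of $A:=P/X$ is the order of the fundamental group of $G$.

We call the fundamental weights \emph{letters}. Every dominant element of $P$ is uniquely a sum of letters, which we count with multiplicity. We call the elements of $\sH$, that is, the indecomposable nonzero elements of $X_+$, \emph{atoms}. Put
\[
\sG:=\{\lambda\in X_+\setminus\{0\}\mid \text{$\lambda$ has at most four letters in each $P_j$}\}.
\]

\begin{theorem}\label{deg}\
\begin{enumerate}[\rm(i)]
\item $\delta(\sH)=2$ if and only if $G$ is a direct product of semisimple groups whose fundamental groups have order at most $2$.
\item $\delta(\sH)\leqslant\max\{3,\lceil m/2\rceil+1\}$. For every $m$, equality holds for some $G$.
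\item The set $\sG$ generates the group $X$, and $\delta(\sG)=2$.
\end{enumerate}
In particular, for simple $G$ we have $\delta(\sH)=2$ if $|A|\leqslant2$, and $\delta(\sH)=3$ otherwise.
\end{theorem}

The \emph{class} of a weight is its image in $A$. A letter of class $0$ is an atom and occurs in no other atom. If $\lambda\in X_+$ has $n$ letters, none of class $0$, then each decomposition of $\lambda$ into atoms has at most $n/2$ terms. In particular, $\lambda$ is then an atom if $n=2$ or $3$.

Let $A_j\subseteq A$ be the image of $P_j$, and let $\sigma_j(\chi)\in A_j$ be the class of the $j$th component of $\chi\in P$. Each nonzero element of $P_j/Q_j$ is represented by a unique minuscule letter \cite[Chap.\,VIII, \S7.3]{Bou}. So for each nonzero $a\in A_j$ we can choose a letter $u^j_a\in P_j$ of class $a$. We put $u^j_0:=0$, and omit $j$ when it is clear. For an atom $\lambda$ without letters of class $0$, replace each letter, lying in $P_j$ and of class $a$ say, by $u^j_{-a}$. The result is again an atom, denoted by $\bar\lambda$.

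Let $(\Lambda,N)$ be either $(\sH,\max\{6,m+2\})$ or $(\sG,4)$. Put $\Gamma:=\Z^\Lambda/L_N$. Let $[\lambda]$ be the image of $e_\lambda$ in $\Gamma$, and put $[0]:=0$. By Theorem \ref{pres}, for the upper bounds we have to show that $\pi\colon\Gamma\to X$ is injective.

Suppose that $\xi+\eta\in\Lambda$, where $\eta\in P$ is dominant and $\xi\in P_j$ is a sum of one or two letters. If $a$ is the class of $\xi$, then
\begin{equation}\label{merge}
[\xi+\eta]+[u_a+u_{-a}]=[u_a+\eta]+[\xi+u_{-a}].
\end{equation}
Since $N\geqslant 4$, we only need to check that the four weights lie in $\Lambda\cup\{0\}$. This is clear for $\sG$. For $\sH$ and $a=0$ we have $\eta=0$, and \eqref{merge} is trivial. For $\sH$ and $a\neq0$, no letter of class $0$ occurs, so $u_a+u_{-a}$ and $\xi+u_{-a}$ are atoms. So is $u_a+\eta$, since substituting $\xi$ for $u_a$ in a decomposition of it would decompose $\xi+\eta$.

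Let $K_j\subseteq\Gamma$ be generated by the $[\lambda]$ with $\lambda\in\Lambda\cap P_j$, and put $K:=\sum K_j$.

\begin{lemma}\label{pure}
The map $\pi$ is injective on $K$.
\end{lemma}

\begin{proof}
Since $\pi(K_j)\subseteq P_j$, it suffices to treat one $K_j$. For $a+b+c=0$ in $A_j$ put $\langle a,b,c\rangle:=[u_a+u_b+u_c]$, and let $K'$ be the group generated by these elements.

Using \eqref{merge}, we can replace every letter of a weight by the chosen letter of its class, and then merge pairs of letters until at most three remain. Hence $K_j$ is generated by $K'$ and the elements $[\varpi+u_{-a}]$, where $\varpi\in P_j$ is a letter of class $a$ and $\varpi\neq u_a$. Each such $\varpi$ occurs in only one of these generators. Therefore $K_j\cap\ker\pi\subseteq K'$.

Put $\gamma(a,b):=\langle a,b,-a-b\rangle-\langle a+b,-a-b,0\rangle$. This function is symmetric, and $\gamma(a,0)=0$. For $a+b+c+d=0$ we have
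\[
\gamma(a,b)+\gamma(a+b,c)+\langle d,-d,0\rangle
=\langle a,b,-a-b\rangle+\langle c,d,a+b\rangle-\langle a+b,-a-b,0\rangle.
\]
The right-hand side has three terms, and its image in $X$ is $u_a+u_b+u_c+u_d$. It is symmetric in $a,b,c$. Indeed, for $\Lambda=\sH$ two such expressions differ by an element of $L_6$, and for $\Lambda=\sG$ each of them equals $[u_a+u_b+u_c+u_d]$ modulo $L_4$.

Thus $\gamma$ is a cocycle, and the rule $(x,a)+(x',b)=(x+x'+\gamma(a,b),a+b)$ makes $K'\times A_j$ an abelian group. Map the lattice spanned by the $u_a$ to this group by $u_a\mapsto(0,a)$. For $a+b+c=0$, the weight $u_a+u_b+u_c$ goes to $(\langle a,b,c\rangle,0)$. So $\pi(x)$ goes to $(x,0)$ for every $x\in K'$, and $\pi$ is injective on $K'$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{deg}}]\

1. We begin with (iii). For $\chi\in X$ put $u(\chi):=\sum_ju^j_{\sigma_j(\chi)}\in\sG\cup\{0\}$. Modulo the weights $\varpi+u_{-a}$ and $u_a+u_b+u_c$ used above, every element of $P_j$ of class $a$ is congruent to $u_a$. So $\chi-u(\chi)\in\Z\sG$, and $\sG$ generates $X$.

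By \eqref{merge}, $[\lambda]\equiv[u(\lambda)]\pmod K$ for $\lambda\in\sG$. Hence
\[
[u(\chi)]+[u(\chi')]=[u(\chi)+u(\chi')]\equiv[u(\chi+\chi')]\pmod K.
\]
So $\chi\mapsto[u(\chi)]$ is a homomorphism $X\to\Gamma/K$, and its composition with $\pi$ is the projection $\Gamma\to\Gamma/K$. Therefore $\ker\pi\subseteq K$, and Lemma \ref{pure} gives (iii).

2. Now let $\Lambda=\sH$. Let $\Gamma_j$ be generated by $K$ and the $[\lambda]$ with $\lambda\in\sH\cap(P_1+\dots+P_j)$. Then $\Gamma_0=K$ and $\Gamma_m=\Gamma$. By Lemma \ref{pure}, the bound in (ii) will follow from
\begin{equation}\label{step}
\Gamma_j\cap\ker\pi\subseteq\Gamma_{j-1}.
\end{equation}
Fix $j$. In this step and the next, atoms lie in $P_1+\dots+P_j$, the symbol $u_a$ means $u_a^j$, and congruences are modulo $\Gamma_{j-1}$.

Call an atom \emph{reduced of type} $a\neq0$ if it has at most one letter in each $P_i$ and its $j$th component is $u_a$. Let $\lambda$ be any atom. If $\sigma_j(\lambda)=0$, then the $j$th component of $\lambda$ is $0$ or $\lambda$, so $[\lambda]\equiv0$. Otherwise, by \eqref{merge}, $[\lambda]\equiv[\lambda']$ for a reduced atom $\lambda'$ of type $\sigma_j(\lambda)$.

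If $\lambda,\lambda'$ are reduced of types $a,-a$, then $\lambda+\lambda'=(u_a+u_{-a})+\eta$. Here $\eta$ lies in $P_1+\dots+P_{j-1}$ and has at most $2m-2$ letters, so it is a sum of at most $m-1$ atoms. This relation has norm at most $m+2$, whence $[\lambda]+[\lambda']\equiv0$.

In particular, $[\lambda]\equiv-[\bar\lambda]\equiv[\lambda'']$ for any reduced $\lambda''$ of the same type as $\lambda$. So on the set $B$ consisting of $0$ and all the types there is a function $\epsilon\colon B\to\Gamma_j/\Gamma_{j-1}$ with $\epsilon(0)=0$ and $[\lambda]\equiv\epsilon(\sigma_j(\lambda))$ for every atom $\lambda$. Moreover $B=-B$ and $\epsilon(-a)=-\epsilon(a)$.

3. We claim that $B$ is a group and $\epsilon$ is additive. Let $\lambda,\lambda'$ be reduced of types $a,b$, where $c:=a+b\neq0$. Write $\lambda+\lambda'=u_a+u_b+\eta$. Decompose $u_c+\eta$ into atoms $\nu_0,\nu_1,\dots,\nu_n$, with $\nu_0=u_c+\eta_0$. This shows that $c\in B$. The equality $\epsilon(a)+\epsilon(b)=\epsilon(c)$ will follow once we know that the relation
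\begin{equation}\label{long}
\lambda+\lambda'+(u_c+u_{-c})=(u_a+u_b+u_{-c})+\nu_0+\dots+\nu_n
\end{equation}
belongs to $L_N$.

The weight $u_c+\eta$ has at most $2m-1$ letters, so $n\leqslant m-2$. The norm of \eqref{long} is at most $n+5$, so only the case $n=m-2$ needs attention. In that case $\nu_0$ has at most three letters, so $u_a+u_b+\eta_0=\kappa+\kappa'$ with $\kappa,\kappa'\in\sH\cup\{0\}$. Then \eqref{long} is the sum of the relations
\begin{align*}
\lambda+\lambda'&=\kappa+\kappa'+\nu_1+\dots+\nu_n,\\
\kappa+\kappa'+(u_c+u_{-c})&=(u_a+u_b+u_{-c})+\nu_0,
\end{align*}
whose norms are at most $m+2$ and $5$. This proves the claim. The projection $\Gamma_j\to\Gamma_j/\Gamma_{j-1}$ agrees with $\epsilon\circ\sigma_j\circ\pi$ on generators, hence everywhere. This gives \eqref{step}.

4. We prove (i). For a nonzero $\ell\in L$, both $\|\ell^+\|$ and $\|\ell^-\|$ are at least $2$, because atoms are indecomposable. So the sum of the coordinates vanishes on $L_4$.

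Suppose that $L=L_4$. Then all decompositions of a given weight into atoms have the same number of terms. If an atom $\lambda$ has $n\geqslant2$ letters, then $\lambda+\bar\lambda$ is also a sum of $n$ two-letter atoms, so $n=2$. A letter $\varpi$ whose class has order $n$ gives the atom $n\varpi$. Hence $A$ is a vector space over ${\mathbb F}_2$. A minimal dependent set of distinct nonzero classes of letters would give an atom with at least three letters. So these classes form a basis of $A$. Each $A_j$ is a subgroup consisting of $0$ and basis vectors, so $|A_j|\leqslant2$. Collecting the $P_j$ with the same $A_j$, we get $P=\bigoplus P^{(i)}$ and $X=\bigoplus(X\cap P^{(i)})$, where $X\cap P^{(i)}$ has index at most $2$ in $P^{(i)}$. This is the required decomposition of $G$.

For a direct product, $\sH$ is the disjoint union of the Hilbert bases of the factors, and $L$ is the direct sum of their relation groups. So for the converse we may assume $|A|\leqslant2$. If $A=0$, then $L=0$. Otherwise fix a letter $u$ of nonzero class. The atoms are the letters of class $0$ and the sums $\varpi+\varpi'$ of two letters of nonzero class. The relations
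\[
(\varpi+\varpi')+2u=(\varpi+u)+(\varpi'+u)
\]
have norm at most $4$. They express all atoms through the letters of class $0$ and the atoms $\varpi+u$, which are linearly independent. So $L=L_4$.

5. It remains to see that the bound in (ii) is attained. For $m\leqslant4$ take ${\rm PGL}_3\times{\rm SL}_2^{m-1}$ and use (i). For $m\geqslant5$ take the quotient of ${\rm SL}_2^m$ for which $X$ consists of the weights whose $m$ coordinates have the same parity. The atoms are the doubles of the $m$ letters and the sum of all the letters. So $L$ is generated by one vector of norm $m+2$, and $\delta(\sH)=\lceil m/2\rceil+1$.
\end{proof}

\section{Semisimple groups as intersections of quadrics}

First let $G$ be split and semisimple over $\Z$. For $\lambda\in X_+$, the dual $V_\lambda$ of $\cS^+_\lambda$ is the Weyl module of highest weight $\lambda$. Evaluation at the identity is its highest weight vector $v_\lambda$, and $f(g)=\langle f,gv_\lambda\rangle$ for $f\in\cS^+_\lambda$. Consider the natural morphism
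\[
\iota\colon G\to\cE:=\prod_{\lambda\in\sH}{\rm End}(V_\lambda).
\]

The group scheme ${\rm Aut}(G)$ is the semidirect product of the adjoint group $G^{\rm ad}$ and the group of pinned automorphisms \cite[XXIV, 1.3]{SGA3}. The first acts on $\cE$ by conjugation, and the second permutes the $V_\lambda$. These actions are by algebra automorphisms and make $\iota$ equivariant. Since $\iota(G(\mathbb Q))$ spans $\cE\otimes\mathbb Q$, they combine to an action of ${\rm Aut}(G)$.

Now let $G$ be any semisimple group scheme over $k$. After decomposing $k$ into a finite product, we may assume that $G$ is \'etale locally isomorphic to one split group $G_0$. Twisting $\iota$ by the torsor ${\rm Isom}(G_0,G)$, we obtain a $k$-algebra $\cE(G)$, projective of finite rank as a module, and a morphism $\iota\colon G\to\cE(G)$. Both are compatible with isomorphisms and base change. Over a field, $\cE(G)$ is the product of the Tits algebras attached to the Galois orbits in $\sH$; see \cite{Ti71} and, over rings, \cite{PS11}.

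\begin{theorem}\label{quad}
Let $G$ be a semisimple group scheme over a commutative ring $k$. Then $\iota^*\colon{\rm Sym}(\cE(G)^*)\to k[G]$ is surjective, and its kernel is generated by polynomials of degree at most $2$.
\end{theorem}

We shall show that, up to translation by $G$, a common zero of the quadrics vanishing on $G$ is a family of scalars. The next two lemmas serve to identify this family with a central element.

Let $C$ be a subgroup of a product $\Pi_1\times\dots\times\Pi_m$ of abelian groups. A \emph{part} of $c\in C$ is an element of $C$ obtained from $c$ by replacing some coordinates by $0$. Call $c\neq0$ \emph{primitive} if its only parts are $0$ and $c$. Every element of $C$ is a sum of primitive parts with disjoint supports.

\begin{lemma}\label{code}
The abelian group $C$ is presented by generators $[c]$, one for each primitive $c$, and the relations $[-c]=-[c]$ and $[c]+[c']=[c+c']$, where $c$, $c'$, $c+c'$ are primitive.
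\end{lemma}

\begin{proof}
Let $\Delta$ be the group so presented. We must show that the surjection $\Delta\to C$ is injective. Let $C_j$ consist of the elements supported in $\{1,\dots,j\}$, and let $\Delta_j$ be generated by the $[c]$ with $c\in C_j$ primitive. Since $\Delta_0=0$, it suffices to show that the projection $\Delta_j\to\Delta_j/\Delta_{j-1}$ factors through the $j$th coordinate of the map $\Delta_j\to C_j$. Congruences below are modulo $\Delta_{j-1}$.

1. Let $c,c'\in C_j$ be primitive with $c_j=c'_j\neq0$. We claim that $[c]\equiv[c']$. Let $w(c,c')$ be the number of pairs $(i,a)$ with $0\neq a\in\{c_i,c'_i\}$. We use induction on $w(c,c')$ and, for fixed $w$, on the size of the support of $c-c'$.

The claim is clear if $c-c'$ is zero or primitive. Otherwise let $e\neq0,\,c-c'$ be a part of $c-c'$, and put $b:=c'+e$. Then $b_i\in\{c_i,c'_i\}$ for all $i$. Let $x$ be a primitive part of $b$ with $x_j=c_j$. It suffices to show that the induction hypothesis applies to $(x,c)$ and $(x,c')$. For neither pair does $w$ exceed $w(c,c')$.

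If $x=b$, both pairs differ in fewer coordinates than $(c,c')$ does. If $x\neq b$, then $y:=b-x$ is a nonzero part of $b$ with $y_j=0$. It is not a part of the primitive element $c'$, so $0\neq y_i\neq c'_i$ for some $i$. Then $y_i=c_i$ and $x_i=0$. The pair $(i,c_i)$ is therefore counted in $w(c,c')$ but not in $w(x,c')$. So $w(x,c')<w(c,c')$, and by symmetry $w(x,c)<w(c,c')$. The claim follows.

2. Let $B$ be the projection of $C_j$ to $\Pi_j$. By step 1 there is a function $\epsilon\colon B\to\Delta_j/\Delta_{j-1}$ with $\epsilon(0)=0$, $\epsilon(-a)=-\epsilon(a)$, and $[c]\equiv\epsilon(c_j)$ for all primitive $c\in C_j$. It remains to prove that $\epsilon(a)+\epsilon(a')+\epsilon(a'')=0$ whenever $a,a',a''\in B$ are nonzero with sum $0$.

Choose $c,c',c''\in C_j$ with sum $0$ and with $j$th coordinates $a,a',a''$, such that the sum of the sizes of their supports is minimal. Suppose that $c$ is not primitive. Then it has a nonzero part $y$ with $y_j=0$. One of $c',c''$, say $c'$, has support meeting that of $y$. The triple $(c-y,c'+y,c'')$ then contradicts minimality. So $c$, and likewise $c'$ and $c''$, are primitive, and $[c]+[c']+[c'']=0$.
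\end{proof}

We return to the notation of Section \ref{secdeg}, and write $V(\lambda)$ for the simple module $V_\lambda\otimes\mathbb C$.

\begin{lemma}\label{center}
Let $t$ be a map from $\sH\cup\{0\}$ to an abelian group, with $t(0)=0$. Suppose that
\[
t(\lambda)+t(\lambda')=t(\nu)+t(\nu')
\]
whenever $V(\lambda)\otimes V(\lambda')$ and $V(\nu)\otimes V(\nu')$ have a simple summand in common. Then $t$ is induced by a homomorphism defined on $X/Q$.
\end{lemma}

\begin{proof}
1. Put $C:=X/Q\subseteq\prod P_j/Q_j$. For $c\in C$, let $\omega(c)\in X_+$ be the sum of the minuscule letters representing the nonzero coordinates of $c$. It is an atom if and only if $c$ is primitive. We have
\[
V(\omega(c+c'))\subseteq V(\omega(c))\otimes V(\omega(c')).
\]
This is checked one factor at a time. If one of $c_j$, $c'_j$, $c_j+c'_j$ is zero, it is trivial or follows from duality. The other cases are given by exterior multiplication in type $A$, by Clifford multiplication in type $D$, and by the invariant cubic form in type $E_6$.

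By Lemma \ref{code}, the map $c\mapsto t(\omega(c))$ on primitive elements extends to a homomorphism on $C$. Subtracting this homomorphism from $t$ preserves the hypothesis. So we may assume that $t$ vanishes on all atoms of the form $\omega(c)$, and we must prove that $t=0$.

2. Let $\xi\in P_j$ be either a sum of two minuscule letters or a nonminuscule letter. We claim that there is a short positive root $\beta\in Q_j$ such that $\xi-\beta$ is a sum of at most two letters.

In the first case take for $\beta$ the sum of the simple roots on the segment of the Dynkin diagram joining the two nodes, ends included. (The nodes may coincide. In types $B$ and $C$ they do, and the root is short.) In the second case the table gives $\xi\mapsto\xi-\beta$. Here $\varpi_i:=0$ if $i=0$ or $i$ exceeds the rank.
\[
\begin{array}{c|l}
B_n&\varpi_i\mapsto\varpi_{i-1}\quad(1\leqslant i<n)\\
C_n&\varpi_i\mapsto\varpi_{i-2}\quad(2\leqslant i\leqslant n)\\
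D_n&\varpi_i\mapsto\varpi_{i-2}\quad(2\leqslant i\leqslant n-2)\\
E_n&\varpi_1\mapsto\varpi_8\ \ (n\geqslant7),\quad\varpi_2\mapsto\varpi_7,\quad\varpi_3\mapsto\varpi_6,\\
&\varpi_i\mapsto\varpi_1+\varpi_{i+2}\ \ (4\leqslant i<n),\quad\varpi_8\mapsto0\ \ (n=8)\\
F_4&\varpi_1\mapsto\varpi_4,\quad\varpi_2\mapsto\varpi_3,\quad\varpi_3\mapsto\varpi_4,\quad\varpi_4\mapsto0\\
G_2&\varpi_1\mapsto0,\quad\varpi_2\mapsto\varpi_1
\end{array}
\]
In type $E_n$, the roots $\beta$ are the highest roots of the subdiagrams with nodes $\{1,\dots,7\}$, $\{1,\dots,6\}$, $\{1,\dots,5\}$, $\{2,\dots,i+1\}$, and $\{1,\dots,8\}$, respectively.

3. Let $\theta$ be the highest short root in $Q_j$. The nonzero weights of $V(\theta)$ are the short roots in $Q_j$, each with multiplicity one. The multiplicity of the zero weight is the number of short simple roots in $Q_j$. By \cite{PRV67}, for dominant $\lambda$ and $\lambda+\gamma$, the multiplicity of $V(\lambda+\gamma)$ in $V(\lambda)\otimes V(\theta)$ is
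\[
\dim\{v\in V(\theta)_\gamma\mid E_\alpha^{\langle\lambda,\alpha^\vee\rangle+1}v=0\text{ for all simple roots }\alpha\},
\]
where $E_\alpha$ is a root vector. We draw two consequences.
\begin{enumerate}[\rm(a)]
\item If $\beta\in Q_j$ is a short root and $\lambda-\beta$ is dominant, then $V(\lambda-\beta)\subseteq V(\lambda)\otimes V(\theta)$. Indeed, $E_\alpha^n$ kills the extremal vector of weight $-\beta$ as soon as $n>\max\{0,\langle\beta,\alpha^\vee\rangle\}$.
\item If $\langle\lambda,\alpha^\vee\rangle>0$ for some short simple root $\alpha\in Q_j$, then $V(\lambda)\subseteq V(\lambda)\otimes V(\theta)$. Indeed, for $\gamma=0$ only the short simple roots in $Q_j$ orthogonal to $\lambda$ impose conditions, one each.
\end{enumerate}
Some atom satisfies the assumption of (b). So $t(\theta)=0$ whenever $\theta$ is an atom.

4. We prove that $t(\lambda)=0$ by induction on the pairing of $\lambda$ with the sum of the positive coroots. Let $\lambda$ be an atom not of the form $\omega(c)$. Then $\lambda=\xi+\eta$, where $\eta$ is dominant and $\xi\in P_j$ is as in step 2. Take $\beta$ and $\theta$ as above.

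The weight $\theta$ is an atom. Outside type $A$ it is a letter. In type $A$, the weight $\xi$ has two letters, so $P_j\not\subseteq X$. The two letters of $\theta$ each generate $P_j/Q_j$, so they have nonzero class.

Since $\lambda$ is an atom, no atom can be formed from the letters of $\eta$. So each term in a decomposition of $\lambda-\beta=(\xi-\beta)+\eta$ into atoms uses a letter of $\xi-\beta$. Hence $\lambda-\beta=\nu+\nu'$ with $\nu,\nu'\in\sH\cup\{0\}$. By (a), $V(\lambda-\beta)$ occurs in both $V(\lambda)\otimes V(\theta)$ and $V(\nu)\otimes V(\nu')$. Thus $t(\lambda)=t(\nu)+t(\nu')$, which is $0$ by induction.
\end{proof}

We also use a theorem of Demazure \cite[Thm.\,1]{De77}: over an algebraically closed field of any characteristic, the automorphism group scheme of $G/B^+$ is ${\rm Aut}(G^{\rm ad})$, the semidirect product of $G^{\rm ad}$ and the automorphism group of the Dynkin diagram. Since ${\rm Aut}(G^{\rm ad})$ is flat over $\Z$, the same holds over $\Z$ by the fiberwise isomorphism criterion \cite[17.9.5]{EGA}.

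\begin{proof}[Proof of Theorem {\rm\ref{quad}}]\

1. The assertion is preserved by any base change. It can be checked after a faithfully flat one, because the module of relations of degree $\leqslant2$ commutes with flat base change. So we may assume that $k=\Z$ and $G$ is split.

The matrix coefficients of $V_\lambda$ include $\cS^+_\lambda$ and its right translate by $w_0$, which is $\cS^-_{\lambda^*}$. Since $\sH^*=\sH$, the map $\iota^*$ is surjective by Theorem \ref{pres}. We regard $G$ as a closed subscheme of $\cE$.

Let $Y\subseteq\cE$ be the subscheme defined by all elements of $\ker\iota^*$ of degree $\leqslant2$. These form a $G\times G$-submodule, so $Y$ is stable under left and right multiplication by $G$. Let $R$ be a ring and $y=(y_\lambda)\in Y(R)$. We must show that $y\in G(R)$. For this we are free to replace $R$ by a faithfully flat extension.

2. Put $\cB:=G/B^+$ and $\rho:=\sum_{\lambda\in\sH}\lambda$. The sheaf $\cL^+_\rho$ is ample. By \eqref{KR}, the Pl\"ucker-type relations in $\cF^+$ define in $\prod_{\lambda\in\sH}{\mathbb P}(V_\lambda)$ the subscheme ${\rm Proj}\bigoplus_n\cS^+_{n\rho}=\cB$. The point $hB^+$ corresponds to the lines spanned by the $hv_\lambda$, and the tautological line bundles restrict to the $(\cL_\lambda^+)^{-1}$.

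Let $h$ be a point of $G$ over an $R$-algebra. Then $yh$ is a point of $Y$. The Pl\"ucker-type relations are quadratic, so the vectors $y_\lambda hv_\lambda$ satisfy them. The identity $\mu(s_\lambda)=1$ is also quadratic. It expresses $1$ as a linear combination of the coordinates of $y_\lambda hv_\lambda$, so this vector is unimodular. Hence $y$ induces a morphism $f\colon\cB_R\to\cB_R$, and $y_\lambda$ gives an isomorphism $f^*\cL^+_\lambda\cong\cL^+_\lambda$.

On each geometric fiber, $f$ preserves the ample class $\cL^+_\rho$. So it is finite and surjective there, and comparison of top intersection numbers shows that it has degree $1$. By normality it is an isomorphism on the fiber. By \cite[17.9.5]{EGA}, $f$ is an automorphism of $\cB_R$.

3. The weights in $\sH$ span $P\otimes\mathbb Q$, so $f$ acts trivially on the Picard group $P$ of every geometric fiber. Diagram automorphisms act faithfully on $P$. By Demazure's theorem, $f\in G^{\rm ad}(R)$. After a faithfully flat extension, $f$ is the translation by some $g\in G(R)$. Replacing $y$ by $g^{-1}y$, we may assume that $f$ is the identity.

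Then $y_\lambda$ preserves the tautological line bundle, and acts on it by a unit $t_\lambda$ of $H^0(\cB_R,{\mathcal O})=R$. So $(y_\lambda-t_\lambda)hv_\lambda=0$ for all $h$. No nonzero linear form on $V_\lambda\otimes R$ vanishes on all the $hv_\lambda$, because $\cS^+_\lambda\otimes R$ embeds in $R[G]$. Therefore $y_\lambda=t_\lambda\,{\rm id}$. We put $y_0=t_0=1$.

4. Let $\lambda,\lambda'\in\sH\cup\{0\}$, and let $V(\kappa)$ occur in $V(\lambda)\otimes V(\lambda')$. Put $W:=V_\lambda\otimes V_{\lambda'}$. Let $W'$ be the intersection of $W$ with a simple submodule of $W\otimes\mathbb Q$ of highest weight $\kappa$. Then $W'$ is a direct summand of the abelian group $W$, and it is the direct sum of its weight spaces. Let $w$ generate its weight space of weight $\kappa$. Choose a linear form $l\colon W\to\Z$ with $l(w)=1$ that vanishes on the other weight spaces of $W'$. The polynomial
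\[
x\mapsto l\bigl((x_\lambda\otimes x_{\lambda'})w\bigr)
\]
on $\cE$, where $x_0:=1$, has degree at most $2$. Its restriction to $G$ is $p_\kappa$, as one sees on the big cell. Its value at $y$ is $t_\lambda t_{\lambda'}$.

If $V(\kappa)$ also occurs in $V(\nu)\otimes V(\nu')$, where $\nu,\nu'\in\sH\cup\{0\}$, then the difference of the two polynomials vanishes on $G$, hence on $Y$. So $t_\lambda t_{\lambda'}=t_\nu t_{\nu'}$. By Lemma \ref{center}, the map $\lambda\mapsto t_\lambda$ comes from a homomorphism $X/Q\to R^\times$. Such a homomorphism is an $R$-point of the center of $G$, and it acts on $V_\lambda$ by $t_\lambda$. Thus $y\in G(R)$.
\end{proof}

\begin{remark}\label{torus}
The degree $2$ cannot be lowered, by the fixed point argument in the proof of Theorem \ref{pres}. Nor can ``semisimple'' be replaced by ``reductive''. For $G={\mathbb G}_m^2$, every nonzero orbit of ${\rm GL}_2(\Z)$ in $X$ is infinite. So a finitely generated submodule of $k[G]$ stable under all automorphisms of $G$ consists of constants.
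\end{remark}

\section{An example}\label{example}

Let $G={\rm PGL}_n$, $n\geqslant3$, and $\Lambda=\sH$. By Theorem \ref{deg}, $k[G]$ is defined by relations of degree $\leqslant3$, and not by quadrics.

In contrast, $\ker(\cF^+\to\cS^+)$ is not generated in degree $<n$. Indeed, the weight $\nu=n\varpi_1+n\varpi_{n-1}=n(\varpi_1+\varpi_{n-1})$ has exactly two decompositions into atoms, with $2$ and $n$ terms. Each proper summand of $\nu$ in $X_+$ has only one. So the component of weight $\nu$ of the ideal generated by the relations of degree $<n$ maps to zero in $\widetilde\cS^+$. But $\widetilde\cS^+\to\cS^+$ is not injective in weight $\nu$.

Now take $n=3$, with $B^+$ upper triangular. For $g\in{\rm SL}_3$, let $(x_i)$ be the first column of $g$ and $(\xi_i)$ the last row of $g^{-1}$. The atoms are $3\varpi_1$, $3\varpi_2$, $\varpi_1+\varpi_2$. The corresponding modules $\cS^+_\lambda$ are spanned by the functions
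\[
a_{ijl}=x_ix_jx_l,\qquad b_{pqr}=\xi_p\xi_q\xi_r,\qquad c_{ip}=x_i\xi_p.
\]
The group $L$ is generated by $(1,1,0)-(0,0,3)$. By Theorem \ref{pres}, $\ker\phi$ is generated by $\sR_1$, the three ${\rm SL}_2$-type relations, and the cubics
\[
a_{ijl}\,b_{pqr}-c_{ip}\,c_{jq}\,c_{lr}.
\]
Since $L_4=0$, the relations of degree $\leqslant 2$ define only ${\rm Spec}\,\cA\cong G\times{\mathbb G}_m$. So the cubics are needed even set-theoretically. The three atoms are all the nonzero weights in $X_+$ with at most three letters, so ``four'' cannot be replaced by ``three'' in the definition of $\sG$.

If we omit $3\varpi_2$, we get a basis of $X$. Corollary \ref{basis} then gives a quadratic presentation in $2(10+8)=36$ variables, which is not symmetric under the diagram automorphism.

Finally, $\cE={\rm Mat}_{10}\times{\rm Mat}_{10}\times{\rm Mat}_8$. The three modules $V(\lambda)$, $\lambda\in\sH$, all occur in $\mathfrak{sl}_3\otimes\mathfrak{sl}_3$. So the quadrics in step 4 of the proof of Theorem \ref{quad} impose on a triple of invertible scalars the equations $t_1=t_2=t_3=t_3^2$, whose only solution is $(1,1,1)$. By twisting, the automorphism group of every Azumaya algebra of degree $3$ is an intersection of quadrics in an algebra of rank $264$.

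\end{document}
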